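\documentclass[a4paper,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\snn}{\sqrt{s_{NN}}}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Boundaries of the Diagram of High-Energy Nuclear Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Depending on the collision energy and the nuclear mass number $A$, hadrons are thought to come mainly from resonances, strings or quark--gluon plasma (QGP).
The diagram of these three domains has so far only been sketched, and the mechanism that turns strings into QGP is unknown.
We show that nuclear geometry constrains the strings--QGP boundary without knowledge of this mechanism.
Let $g$ be the multiplicity per nucleon at a given energy.
We consider head-on collisions of nuclei with Woods--Saxon or more general profiles, and any mechanism that is favoured by denser and by more numerous strings.
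We prove that the boundary mass number falls at least as fast as $1/g$ and at most as fast as $1/g^3$, and that these bounds are optimal.
One point therefore confines the whole line.
For local mechanisms we also prove that a change from 10\% to 90\% of QGP requires at least a factor of nine in $A$.
If the boundary lies at $A=12$--$28$ at the top SPS energy, as the kaon-to-pion ratio suggests, the three domains meet between $A\approx 22$ and $A\approx 170$.
The equal energies of the Pb+Pb horn and the \emph{p+p} break, and QGP dominance in central O+O collisions at RHIC and the LHC, then follow.
\end{abstract}

\maketitle

\section{Introduction}

Quantum chromodynamics does not yet tell us how the bulk of hadrons is produced when two nuclei collide. Phenomenology offers three processes:
\begin{enumerate}
\item[(i)] excited hadrons are formed and decay (\emph{resonances});
\item[(ii)] colour flux tubes are stretched and fragment (\emph{strings});
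\item[(iii)] deconfined matter is created, expands and hadronises (\emph{QGP}).
\end{enumerate}
Andronov, Kuich and Gazdzicki~\cite{AKG} proposed to display the domains where each process dominates in the plane of the collision energy $\snn$ and the mass number $A$.
They sketched this \emph{diagram of high-energy nuclear collisions} by reading four experimental features as four independent locations of its boundaries.
Recent reviews present it in the same schematic form~\cite{Antinori,Gazdzicki26}.

The least known boundary is the one between strings and QGP.
How does it continue away from the top SPS energy? Where does it meet the resonance domain? How narrow can it be?
Such questions have been studied within individual models, whose answers depend on the assumed mechanism.

In this paper we answer them with two-sided or one-sided bounds valid for a whole class of mechanisms.
The main result is
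\begin{equation}
 -3\;\le\;\frac{d\ln A_*}{d\ln g}\;\le\;-1 ,
 \label{eq:main}
\end{equation}
where $A_*$ is the mass number on the boundary and $g$ is the measured multiplicity per nucleon.
The two limits are the known scaling laws for a changeover driven by density and by total multiplicity.
What is new, to our knowledge, is the proof that they enclose every mechanism of the class for nuclei with a diffuse surface, together with the bound on the width and the resulting quantitative diagram.

Section~\ref{sec:data} collects the data and earlier ideas, and Section~\ref{sec:bounds} derives the bounds.
In Section~\ref{sec:diagram} we draw the diagram and discuss its limitations and tests.

\section{Experimental Results and Earlier Ideas}
\label{sec:data}

\textbf{Heavy ions and protons.}

In central Pb+Pb collisions the $K^+/\pi^+$ ratio has a maximum, the \emph{horn}, at $\snn\approx7.6$~GeV~\cite{NA49low}.
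In \emph{p+p} interactions its energy dependence shows a \emph{break}, fitted at $7.70\pm0.14$~GeV for total yields and at $8.3\pm0.6$~GeV at mid-rapidity~\cite{NA61break}.
Ref.~\cite{AKG} attributes the horn to the resonances--QGP changeover and the break to the resonances--strings one.
It suggests that the two coincide because strings in heavy nuclei are dense enough to form QGP as soon as they appear.
We test this suggestion in Section~\ref{sec:diagram}.

\textbf{Light and intermediate-mass nuclei.}

At $\snn\approx17$~GeV the mid-rapidity ratio in Be+Be collisions is close to the \emph{p+p} value, whereas in Ar+Sc it is close to the Pb+Pb one~\cite{BeBe,ArSc}.
This \emph{jump} places the strings--QGP changeover between $A\approx8$ and $A\approx42$.
The C+C and Si+Si results of NA49~\cite{NA49size} fall inside this interval.

Let $f$ be the fraction of the produced matter that passes through QGP.
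Suppose that both processes give the same pion yield per nucleon and that $f=0$ in \emph{p+p} interactions at this energy.
Then the ratio $\mathcal R=2\avg{K^+}/(\avg{\pi^+}+\avg{\pi^-})$ is linear in $f$, and
\begin{equation}
 \frac{f}{f_{\rm Pb}}=\frac{\mathcal R-\mathcal R_{pp}}{\mathcal R_{\rm Pb}-\mathcal R_{pp}} .
 \label{eq:share}
\end{equation}
Table~\ref{tab:anchor} gives the values.
The half-way point lies between C+C and Si+Si.
The uncertainties are large, however, and either system alone is compatible with one half.
The mid-rapidity $K^+/\pi^+$ ratios, $0.15\pm0.02$ for C+C and $0.16\pm0.02$ for Si+Si, favour a smaller mass number but are less precise.

\begin{table}[h]
\caption{Total yields at $\snn=17.3$~GeV in inelastic \emph{p+p} interactions~\cite{NA49pp} and central collisions~\cite{NA49size,NA49high,NA49low}, and the share from Eq.~(\ref{eq:share}). Statistical and systematic errors are added in quadrature. Correlations between systems are ignored.}
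\label{tab:anchor}
\begin{tabular}{lcccc}
\hline
System & $\avg{K^+}$ & $(\avg{\pi^+}+\avg{\pi^-})/2$ & $\mathcal R$ & $f/f_{\rm Pb}$\\
\hline
\emph{p+p} & 0.227 & 2.69 & $0.084\pm0.003$ & 0\\
C+C   & 2.54 & 22.3 & $0.114\pm0.014$ & $0.36\pm0.18$\\
Si+Si & 7.44 & 57.1 & $0.130\pm0.016$ & $0.56\pm0.22$\\
Pb+Pb & 103  & 617  & $0.167\pm0.015$ & 1\\
\hline
\end{tabular}
\end{table}

At collider energies, O+O collisions show several signatures of QGP, both at RHIC~\cite{Jia} and at the LHC~\cite{Mazeliauskas}.

\textbf{What drives the changeover?}

One group of ideas makes the changeover a matter of \emph{density}.
It includes string percolation~\cite{Braun,Hohne}, core--corona models~\cite{Werner,Becattini} and the collapse of a dense system of strings~\cite{Shuryak}.
For uniform spheres the transverse density is proportional to $gA^{1/3}$~\cite{Bjorken}, a scaling applied to strangeness production in Ref.~\cite{Castorina}.
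A fixed critical density then gives $A_*\propto g^{-3}$.

A second group makes it a matter of \emph{total multiplicity}, which is proportional to $gA$.
This is motivated by the Knudsen number of a conformal system~\cite{Basar}, by chemical equilibration in kinetic theory~\cite{Kurkela} and by LHC data on strangeness~\cite{ALICEnature}.
It gives $A_*\propto g^{-1}$.

Individual models have also provided numbers.
Threshold mass numbers at SPS and RHIC energies were estimated for parton percolation~\cite{Satz}, and the equilibrated fraction in O+O collisions was calculated in a dynamical core--corona model~\cite{Ito}.
The full system-size scan remains a difficulty.
For example, PHSD reproduces the Pb+Pb horn but also predicts one in Ar+Sc, where none is seen~\cite{Neeraj}.
We therefore look for statements that do not require the choice of a model.

\section{Bounds on the Strings--QGP Changeover}
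\label{sec:bounds}

\textbf{Assumptions.}

We consider head-on collisions of two equal nuclei with density $\rho(r;A)$, and treat $A$ as continuous.
The thickness at distance $b$ from the collision axis is $T(b)=\int\rho\,dz$.
Let $C(t,A)$ be the number of nucleons of one nucleus in columns of thickness below $t$.
For $0<u<1$ define $\tau(u,A)$ by
\begin{equation}
 C\big(\tau(u,A),A\big)=uA .
 \label{eq:tau}
\end{equation}
Thus $\tau(1/2,A)$ is the median thickness seen by a nucleon. We assume the following.
\begin{enumerate}
\item[(a)] \emph{Strings.} Their transverse density is $gT(b)$, where $g$ depends only on the collision energy.
This is the head-on limit of any deposition rule homogeneous of degree one in the two thickness functions, such as that of Ref.~\cite{Trento}.
The initial state is then specified by the number of strings and by their density profile,
\[
 N=gA,\qquad n(u)=g\,\tau(u,A).
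\]
\item[(b)] \emph{Mechanism.} The QGP share is $f=\Phi[N,n]$, with the same functional $\Phi$ at all energies where strings are formed.
It does not decrease when $N$ is increased at fixed $n$, or when the function $n$ is raised at fixed $N$.
\item[(c)] \emph{Nuclei.} The density is smooth for $r>0$ and decays, with its derivatives, at least exponentially.
Further, $w=-\partial\rho/\partial r$ is positive and $\ln\rho$ is concave in $r$.
Denote $\partial/\partial\ln A$ by a dot and define $v$ by $\dot\rho=vw$, so that $v$ is the rate at which a surface of constant density moves outwards.
We require that $v$ is positive and non-decreasing in $r$, and that $v/r$ is non-increasing.
\end{enumerate}

Assumption (b) allows local and non-local, smooth and abrupt mechanisms.
Examples are a core defined by a critical density, a core that converts only if it holds a minimum number of strings, a collapse of the whole system triggered by its central density, and any increasing function of $N$.
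Averages of such functionals are also allowed.

Assumption (c) says that nuclei grow in a way intermediate between a rigid shift of the surface and a uniform dilation.
For the Woods--Saxon density $\rho_0/[1+e^{(r-R)/a}]$ with fixed $\rho_0$ one finds
\[
 v=\Big(\dot R-R\frac{\dot a}{a}\Big)+\frac{\dot a}{a}\,r .
\]
Hence (c) holds if the surface thickness $a$ is constant, or if it grows no faster than in proportion to $R$.

\textbf{A geometric lemma.}

Real nuclei are not scaled copies of each other, so the law $T\propto A^{1/3}$ does not apply to them.
The following inequalities replace it.

\begin{lemma}
Assume (c). For $0<t<T(0)$ let $\kappa=\partial\ln C/\partial\ln t$ and $\alpha=\partial\ln C/\partial\ln A$. Then $\kappa>0$ and
\begin{equation}
 \max\{0,\,1-\kappa\}\;\le\;\alpha\;\le\;1-\frac{\kappa}{3}.
 \label{eq:lemma}
\end{equation}
Consequently, for every $u$,
\begin{equation}
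 \frac13\;\le\;\frac{\partial\ln\tau(u,A)}{\partial\ln A}\;\le\;1 .
 \label{eq:quantile}
\end{equation}
\end{lemma}

\begin{proof}
We use Chebyshev's inequality: two non-decreasing functions of $r$ have non-negative covariance under any probability measure.
Equivalently, multiplying a weight by a non-negative, non-decreasing factor cannot lower the mean of a non-decreasing function or raise the mean of a non-increasing one.

\emph{Step 1: expressions for $\kappa$ and $\alpha$.}
Choose $b>0$ with $T(b)=t$.
Put $z=\sqrt{r^2-b^2}$ and $\avg{\phi}=\int_b^\infty\phi\,w\,dr$.
A sphere of radius $r>b$ has area $4\pi rz$ outside the cylinder of radius $b$.
Integration by parts therefore gives
\begin{equation}
 T=2\int_b^\infty\rho\,\frac rz\,dr=2\avg z,\qquad
 C=4\pi\int_b^\infty\rho\,rz\,dr=\frac{4\pi}{3}\avg{z^3}.
 \label{eq:TC}
\end{equation}
From $T=2\int_0^\infty\rho(\sqrt{b^2+z^2})\,dz$ and $C=\pi\int_{b^2}^\infty T\,d(b'^2)$ we obtain
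\[
 \frac{\partial T}{\partial b^2}=-\avg{1/z},\qquad
 \frac{\partial C}{\partial b^2}=-2\pi\avg z .
\]
At fixed $b$, the relation $\dot\rho=vw$ gives $\dot T=2\avg{rv/z}$ and $\dot C=4\pi\avg{rvz}$.
Introduce $y=z^2$ and the average $\E[\phi]=\avg{\phi/z}/\avg{1/z}$, which exists because $b>0$.
The chain rule yields
\begin{equation}
 \kappa=\frac{3\,\E[y]^2}{\E[y^2]}>0,\qquad
 \alpha=\frac{\dot C}{C}-\kappa\frac{\dot T}{T}
       =\frac{3\,\mathrm{Cov}(rv,y)}{\E[y^2]} .
 \label{eq:ka}
\end{equation}
Both $rv$ and $y$ increase with $r$, so $\alpha\ge0$.

\emph{Step 2: the upper bound.}
Let $h=v/r$, which is non-increasing.
The normalisation of $\rho$ and its derivative read
\[
 A=\frac{4\pi}{3}\int_0^\infty r^3w\,dr,\qquad
 A=\dot A=4\pi\int_0^\infty h\,r^3w\,dr .
\]
So the mean of $h$ with the weight $r^3w\,dr$ equals $1/3$.

Let $r$ and $r'$ be independent and distributed according to $\E$, and let primes denote values at $r'$.
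For $r>r'$ we have $h'\ge h$, and hence
\[
 rv-r'v'=r^2h-r'^2h'\le(y-y')\,h .
\]
Define $Q(y)=\E'\big[(y-y')_+^2\big]$, where $x_+=\max(x,0)$. Then
\[
 \mathrm{Var}(y)=\E[Q],\qquad
 \mathrm{Cov}(rv,y)=\E\,\E'\big[(rv-r'v')(y-y')_+\big]\le\E[hQ].
\]
The ratio $\E[hQ]/\E[Q]$ is the mean of $h$ with the weight $Qw\,dr/z=m(r)\,r^3w\,dr$, where
\[
 m(r)=\E'\big[(1-y'/y)_+^2\big]\,(z/r)^3\quad(r>b),\qquad m(r)=0\quad(r\le b).
\]
Both factors in $m$ are non-negative and non-decreasing, so this mean is at most $1/3$.
Thus $\mathrm{Cov}(rv,y)\le\mathrm{Var}(y)/3$, and Eq.~(\ref{eq:ka}) gives
\[
 \alpha\le\frac{\mathrm{Var}(y)}{\E[y^2]}=1-\frac\kappa3 .
\]

\emph{Step 3: the lower bound.}
If $\kappa\ge1$, the inequality $\alpha\ge1-\kappa$ follows from Step~1. Let $\kappa<1$.
The function $\lambda=\dot\rho/\rho=v\cdot(w/\rho)$ is non-decreasing, since both factors are positive and non-decreasing by (c).
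By Eq.~(\ref{eq:TC}), $\dot C/C$ and $\dot T/T$ are the means of $\lambda$ over $r>b$ with the weights $\rho rz$ and $\rho r/z$.
Likewise, $\dot A/A=1$ is its mean over $r>0$ with the weight $\rho r^2$.
The first weight is the second times $z^2$.
It is also the third times $z/r$, extended by zero to $r<b$.
Both multipliers are non-decreasing, so $\dot C/C\ge\dot T/T$ and $\dot C/C\ge1$.
Therefore
\[
 \alpha\ge(1-\kappa)\frac{\dot C}{C}\ge1-\kappa .
\]

Finally, differentiating Eq.~(\ref{eq:tau}) gives $\partial\ln\tau/\partial\ln A=(1-\alpha)/\kappa$.
Equation~(\ref{eq:lemma}) then implies Eq.~(\ref{eq:quantile}).
\end{proof}

\textbf{Position of the changeover.}

Fix a level $0<f_*<1$, for instance $f_*=1/2$.
The changeover line is $A_*(g)=\inf\{A: f(A,g)\ge f_*\}$, and we suppose that it is positive and finite.

\begin{theorem}
\label{th:position}
Assume (a)--(c).
\begin{enumerate}
\item[(i)] If $A_2g_2\ge A_1g_1$ and $A_2g_2^3\ge A_1g_1^3$, then $f(A_2,g_2)\ge f(A_1,g_1)$.
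\item[(ii)] For $g_2>g_1$,
\begin{equation}
 \Big(\frac{g_1}{g_2}\Big)^3\le\frac{A_*(g_2)}{A_*(g_1)}\le\frac{g_1}{g_2}.
 \label{eq:wedge}
\end{equation}
\item[(iii)] Every positive function obeying Eq.~(\ref{eq:wedge}) is the changeover line of some mechanism and some family of nuclei obeying (a)--(c).
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The first condition states that $N_2\ge N_1$.
Integrating Eq.~(\ref{eq:quantile}) between $A_1$ and $A_2$, in either order, gives
\[
 \frac{n_2(u)}{n_1(u)}\ge\frac{g_2}{g_1}\,
 \min\Big\{\frac{A_2}{A_1},\Big(\frac{A_2}{A_1}\Big)^{1/3}\Big\}\ge1
\]
for every $u$. The claim follows from (b).

(ii) Put $\gamma=g_2/g_1>1$. Part (i) gives
\begin{equation}
 f(A\gamma,g_1)\le f(A,g_2)\le f(A\gamma^3,g_1).
 \label{eq:order}
\end{equation}
The left inequality implies $A_*(g_2)\le A_*(g_1)/\gamma$, and the right one implies $A_*(g_1)\le\gamma^3A_*(g_2)$.

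(iii) Let $B(g)$ be the given function.
Take Woods--Saxon nuclei with $a\propto R$, for which $\tau\propto A^{1/3}$.
Set $\Phi=1$ if, for some $g'$, both $N$ and $n(1/2)$ are at least as large as in the collision $(B(g'),g')$, and set $\Phi=0$ otherwise.
This functional obeys (b).
It equals one at $(A,g)$ exactly when
\[
 A\ge B(g')\max\{g'/g,\,(g'/g)^3\}
\]
for some $g'$.
By Eq.~(\ref{eq:wedge}) the right-hand side is never below $B(g)$, and it equals $B(g)$ for $g'=g$. Hence $A_*=B$.
\end{proof}

Equation~(\ref{eq:main}) is the differential form of Eq.~(\ref{eq:wedge}).
Part (iii) shows that nothing more about the shape of the line follows from (a)--(c).
Equation~(\ref{eq:order}) also holds for $\gamma<1$, with both inequalities reversed.

\textbf{Width of the changeover.}

We call a mechanism \emph{local} if a string in a column of thickness $T$ converts with a probability $q(T)$ that is non-decreasing in $T$ and independent of $A$.
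Then $f=A^{-1}\int Tq(T)\,d^2b$.
Here $q$ may depend on the collision energy in any way.

\begin{theorem}
\label{th:width}
Assume (c). For every local mechanism, $A(1-f)$ is a non-decreasing function of $A$ at fixed energy.
Thus raising the share from $f_1$ to $f_2$ requires
\begin{equation}
 \frac{A_2}{A_1}\ge\frac{1-f_1}{1-f_2}.
 \label{eq:width}
\end{equation}
\end{theorem}

\begin{proof}
A non-decreasing $q$ is a mixture of sharp thresholds.
That is, apart from countably many values of $T$, we have $1-q(T)=\mu(\{t:t>T\})$ for a probability measure $\mu$ on $[0,\infty]$.
Hence
\[
 A(1-f)=\int C(t,A)\,d\mu(t).
\]
Fix $t>0$. The central thickness $T(0)$ increases with $A$.
As long as $T(0)\le t$ we have $C=A$, and afterwards $C$ is non-decreasing because $\alpha\ge0$.
The two ranges join continuously, and $C(0,A)=0$.
So the integrand is non-decreasing in $A$ for every $t$.
\end{proof}

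This bound is also optimal.
In the limit of uniform spheres, Eq.~(\ref{eq:TC}) gives $C=\pi t^3/(6\rho_0^2)\equiv A_c$ for all $A>A_c$.
The independence of the radius is the classical ``napkin-ring'' property of the sphere.
A sharp threshold then gives $f=1-A_c/A$, with equality in Eq.~(\ref{eq:width}).
Even this most abrupt case needs a factor of nine in $A$ to go from $f=0.1$ to $f=0.9$.

\section{Quantitative Diagram of Nuclear Collisions}
\label{sec:diagram}

To draw the diagram we supplement (a)--(c) with three inputs.
\begin{enumerate}
\item[(i)] Strings replace resonances at $\snn\approx7.6$~GeV for all $A$. This is the interpretation of the \emph{p+p} break in Ref.~\cite{AKG}.
\item[(ii)] The factor $g$ is proportional to the mid-rapidity density of charged pions per wounded nucleon in central heavy-ion collisions.
\item[(iii)] At $17.3$~GeV the line passes through a mass number $A_0$ between 12 and 28, as the central values in Table~\ref{tab:anchor} indicate. We also give results for the safer interval 8--42 set by the jump.
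\end{enumerate}
We choose the level $f_*=f_{\rm Pb}/2$, with $f_{\rm Pb}$ taken at $17.3$~GeV, so that the kaon-to-pion ratio of pure QGP is not needed.
This is the boundary of QGP dominance to the extent that such Pb+Pb collisions are fully converted.

With $\gamma=g/g(17.3~{\rm GeV})$, Theorem~\ref{th:position} places $A_*$ between $A_0/\gamma$ and $A_0/\gamma^3$.
The result is given in Table~\ref{tab:line} and Figure~\ref{fig:diagram}.

\begin{table}[h]
\caption{Bounds on the strings--QGP line. Pion densities and numbers of wounded nucleons $\avg W$ are from Refs.~\cite{NA49low,NA49high,STAR,ALICE}, with the revised $\pi^+/\pi^-$ ratios of Ref.~\cite{NA49low} at 8.8--17.3~GeV. Lower limits below the range of applicability of (c) are omitted. The intervals use central values of $\gamma$, which is uncertain by up to about 10\%. They are not confidence intervals.}
\label{tab:line}
\begin{tabular}{cccccc}
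\hline
$\snn$ [GeV] & $dn/dy\,(\pi^++\pi^-)$ & $\avg W$ & $\gamma$ & $A_*$ ($A_0=12$--$28$) & $A_*$ ($A_0=8$--$42$)\\
\hline
7.6  & 179.5 & 349 & 0.550 & 22--168 & 15--252\\
8.8  & 201.6 & 349 & 0.618 & 19--119 & 13--178\\
12.3 & 268.2 & 349 & 0.822 & 15--50  & 10--76\\
17.3 & 338.5 & 362 & 1     & 12--28  & 8--42\\
200  & 649   & 351 & 1.98  & $\lesssim14$ & $\lesssim21$\\
2760 & 1465  & 383 & 4.09  & $\lesssim7$  & $\lesssim10$\\
\hline
\end{tabular}
\end{table}

\begin{figure}[h]
\begin{tikzpicture}[x=3.5cm,y=3.8cm]
\begin{scope}
\clip (0.3,0.8) rectangle (3.5,2.45);
\fill[gray!30] (0.881,2.225)--(0.944,2.075)--(1.090,1.703)--(1.238,1.447)--(2.301,1.151)--(3.441,0.835)--(3.441,0)--(2.301,0.191)--(1.238,1.079)--(1.090,1.164)--(0.944,1.288)--(0.881,1.339)--cycle;
\draw[very thick] (0.881,0.8)--(0.881,2.45);
\end{scope}
\draw (0.3,0.8) rectangle (3.5,2.45);
\foreach \x/\l in {1/10,2/100,3/1000} \draw (\x,0.83)--(\x,0.8) node[below]{\l};
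\foreach \y/\l in {1/10,1.301/20,1.699/50,2/100,2.301/200} \draw (0.33,\y)--(0.3,\y) node[left]{\l};
\node at (1.9,0.58) {$\snn$ [GeV]};
\node at (0.0,1.6) {$A$};
\node at (0.59,1.6) {\small\emph{resonances}};
\node at (1.12,0.92) {\small\emph{strings}};
\node at (2.3,1.9) {\emph{QGP}};
\end{tikzpicture}
\caption{The diagram for $A_0=12$--$28$. The vertical line is input (i). The strings--QGP line of every mechanism obeying (a)--(c) lies in the shaded region. Straight segments join the energies of Table~\ref{tab:line}.}
\label{fig:diagram}
\end{figure}

Four consequences follow.
\begin{enumerate}
\item[(i)] \emph{The three domains meet at a bounded mass number.} Their common point lies at
\begin{equation}
 1.8\,A_0\lesssim A_T\lesssim 6.0\,A_0 ,
\end{equation}
that is, at $A_T\approx22$--$170$.
In particular, the strings--QGP line cannot be horizontal across the SPS range.

\item[(ii)] \emph{The horn and the break occur at the same energy.}
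By Eq.~(\ref{eq:order}), Pb+Pb at $7.6$~GeV has at least the QGP share of a system with $A\approx35$ at $17.3$~GeV.
Provided $A_0$ is below this value, Pb+Pb passes from resonances directly to QGP.
The energy of this changeover, a separate input in Ref.~\cite{AKG}, is then fixed by the break.
This confirms the explanation suggested there and gives the condition under which it holds.

\item[(iii)] \emph{Ar+Sc is only partly converted at the horn energy.}
Its share at $7.6$~GeV is at most that of a system with $A\approx23$ at $17.3$~GeV, and hence at most that of Si+Si there.
A share that grows with energy works against a falling $K^+/\pi^+$ ratio.
This agrees qualitatively with the absence of a horn in Ar+Sc, although the bounds alone do not exclude one.

\item[(iv)] \emph{Light ions at colliders are tied to the SPS scan.}
For central O+O collisions, independently of $A_0$,
\begin{align}
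 f(32,\,17.3~{\rm GeV})&\lesssim f(16,\,200~{\rm GeV})\lesssim f(124,\,17.3~{\rm GeV}),\\
 f(65,\,17.3~{\rm GeV})&\lesssim f(16,\,\snn\ge2.76~{\rm TeV}).
\end{align}
Thus O+O is at least as strongly converted at RHIC as Si+Si at the top SPS energy, and at the LHC at least as strongly as Ar+Sc.
This agrees with the reported signatures~\cite{Jia,Mazeliauskas}, which were not used as input.
\end{enumerate}

The range of validity calls for three comments.
\begin{enumerate}
\item[(i)] The theorems concern smooth nuclei colliding head-on.
Theorem~\ref{th:position} extends to any fixed centrality for self-similar nuclei, $\rho=A^{1-3\nu}\varphi(r/A^\nu)$ with $0\le\nu\le1/3$.
Indeed, if the impact parameter scales as $A^\nu$, a homogeneous deposition rule gives $N\propto gA$ and $n\propto gA^{1-2\nu}$, which is all that the proof of parts (i) and (ii) needs.
We have not proved this extension for nuclei with a fixed surface thickness, and we have not included fluctuations of nucleon positions.
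Both effects matter most for light nuclei.
Protons are not covered, so the point at TeV energies in the sketch of Ref.~\cite{AKG} remains an experimental input.

\item[(ii)] Assumption (b) lets the energy act only through $g$.
A crossing time, a baryon density or an energy-dependent size of the fusing objects can add an explicit dependence.
If this dependence favours QGP at the higher energy, the upper bound in Eq.~(\ref{eq:wedge}) survives.
If it favours QGP at the lower energy, the lower bound survives.

\item[(iii)] The pion yield per nucleon is only approximately independent of $A$.
Between the horn and the top SPS energy, the total yield grows by a factor of 2.3 in Pb+Pb but by 1.8 in Ar+Sc~\cite{Neeraj}.
Rescaling $\gamma$ by the ratio of these numbers would give $1.4\,A_0\lesssim A_T\lesssim2.9\,A_0$.
The upper limit on $A_T$, on which consequence (ii) rests, is therefore the more secure one.
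\end{enumerate}

For modelling, Eq.~(\ref{eq:order}) provides a check with no free parameters.
A model that violates it must depend on something other than the number and density of strings, or depart from (a) or (c).
Theorem~\ref{th:width} shows in addition that sharpening a local threshold can never turn the jump into a step.
If Be+Be contains no QGP, a local mechanism leaves at least $8/42\approx19\%$ of Ar+Sc in strings.

For experiment, the first need is a precise value of $A_0$, since the whole line scales with it.
O+O collisions at the top SPS energy are well suited to this task, and they also test locality.
Equation~(\ref{eq:width}) requires $f_{\rm O}\le(1+f_{\rm Be})/2$, so a clearly larger share would point to a conversion that is not decided column by column.
The second need is a system-size scan at another energy, preferably with an observable less sensitive to hadronic rescattering than the kaon yield.
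It would measure the slope in Eq.~(\ref{eq:main}) and show where the changeover lies between control by density and control by multiplicity.

\end{document}
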